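# Optimal probabilistic causes: an elementary proof of the complexity classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baier, Funke, Jantsch, Piribauer and Ziemek classified the complexity of finding cost-minimal $p$-causes in Markov chains. Their proof imports results on stochastic shortest paths, partial expectations, min-cost reachability games, mean-payoff games and cost problems. We prove the whole classification without any of these. The algorithms use only Gaussian elimination, graph search and Bellman–Ford, and the hardness proof starts directly from #3SAT. For maximal cost with signed weights we describe an optimal cause explicitly. This gives a polynomial-time algorithm in place of the original pseudo-polynomial one.

## 1. The theorem and its history

### Setting

We use the model of [1], after the preprocessing done there. The input is a finite Markov chain $(X_k)$ with a set $S$ of $n$ states, a rational transition matrix $P$ and an initial state $s_0$, together with weights $c:S\to\mathbb Q$ and a rational $p\in(0,1]$.

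There are disjoint sets $E$ of *error* states and $F$ of *safe* states, with $s_0\notin F$. The states of $Z=E\cup F$ are *terminal*: paths end there. Every state outside $F$ has a path to $E$, so the time $\zeta$ at which $Z$ is reached has finite expectation. Put

$$q(s)=\Pr\nolimits_s(X_\zeta\in E),\qquad A=\{s:q(s)\ge p\}.$$

One linear system gives $q$ and $A$. Note that $E\subseteq A\subseteq S\setminus F$.

A *cause* is a prefix-free set $\Pi$ of paths from $s_0$, each ending in $A$, such that every path from $s_0$ to $E$ has a prefix in $\Pi$. (The definition in [1] says "almost every". This is equivalent, since each such path has positive probability.)

A *rule* is a stopping time $\tau\le\zeta$ with $X_\tau\in A\cup F$. It raises an *alarm* if $X_\tau\in A$. Causes correspond exactly to rules started at $s_0$: stop when the path seen so far lies in $\Pi$ or reaches $F$.

The weight $c(\rho)$ of a path $\rho$ is the sum of the weights of its states. Write $W_k=c(X_0\dots X_k)$ and $G_k=W_k-W_0$. The three costs of a cause are

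$$\operatorname{expcost}=\mathbb E\,W_\tau,\qquad \operatorname{pexpcost}=\mathbb E[W_\tau;\text{alarm}],\qquad \operatorname{maxcost}=\sup_{\rho\in\Pi}c(\rho),$$

where $\mathbb E[Y;H]$ means $\mathbb E[Y\mathbf 1_H]$. Their *instantaneous* versions replace the weight of a path by the weight of its last state.

A cause is *state-based* if it raises the alarm at the first visit to some set $B\subseteq A$. We then write it $\Pi_B$. The *canonical* cause is $\Pi_A$. A cause is *threshold-based* if, for some $T:A\to\mathbb Q\cup\{\infty\}$, it raises the alarm at the first $k$ with $X_k\in A$ and $W_k<T(X_k)$.

### Statement

The main result of [1] is the classification in its Figure 1, which consists of five theorems. The following statement covers all five.

**Theorem.**

- **(a)** For maxcost with arbitrary weights, a state-based optimal cause and its cost (possibly $+\infty$) can be computed in polynomial time.
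- **(b)** The same holds for expcost and for all three instantaneous costs.
- **(c)** If $c\ge0$, the canonical cause is optimal for expcost and for maxcost.
- **(d)** If $c\ge0$, pexpcost has a threshold-based optimal cause whose thresholds have polynomial bit length. This cause and its cost can be computed in pseudo-polynomial time. Precisely, the time is polynomial in the input length and in the saturation point $K$ defined in (2).
- **(e)** Deciding whether the minimal pexpcost is at most a given rational is #P-hard, and hence PP-hard, under polynomial-time Turing reductions. This holds for acyclic chains with weights in $\mathbb N$ and $p=1/2$.

The bound in (d) is the one that the proof in [1] provides. Section 6 shows that it cannot be replaced by a polynomial in the unary input size.

### Previous proofs and what is new

Paper [1] proves (b)–(e), with PP-hardness in (e), and proves (a) for $c\ge 0$. For maxcost with signed weights it gives a pseudo-polynomial algorithm and places the threshold problem in $\mathrm{NP}\cap\mathrm{coNP}$. I know of no simpler proof of these results. There is a journal version [2], whose full text I have not consulted. All comparisons here are with [1].

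| Part | Proof in [1] | Proof here |
|---|---|---|
| Maximal cost | A game arena, a correspondence between strategies and causes, the algorithm of [4], and a second reduction to mean-payoff games | Take a lightest prefix of one path |
| Expected costs | Two auxiliary MDPs and stochastic shortest paths [3] | One short stopping lemma, proved in full |
| Partial expected cost | The optimal-scheduler, saturation and linear-programming results of [5] | The same lemma and one inequality |
| Hardness | The PP-hardness theorem for cost problems [6] | A direct reduction from #3SAT |

The main new idea is Lemma 1, which removes games from the problem. The other contributions are the short route through the remaining parts and the example in Section 6.

Recent preprints give a quasipolynomial algorithm for mean-payoff games [7] and announce strongly polynomial bounds [8]. Through the reduction in [1], the latter would also put the maxcost threshold problem in P. So for (a) I claim the explicit solution and its elementary proof, not priority for membership in P. Neither preprint is used.

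Several ingredients are known, and I reprove them in the form needed:

- Lemma 2 is the usual cycle-pumping argument for one-player energy problems (compare [9]).
- The algorithm in Lemma 3 is Irle's forward improvement iteration [10, 11], a form of Howard's policy iteration.
- Saturation points come from [5] and the earlier work cited there.
- The monotonicity behind the thresholds, and the idea of taking differences of optimal values in the hardness proof, come from [1].
- The digit encoding in Section 5 is the textbook reduction from 3SAT to Subset Sum.

The only complexity result assumed is the counting form of the Cook–Levin theorem: counting the satisfying assignments of a 3-CNF formula is #P-complete [12, Chapter 17].

## 2. Maximal cost

The *gain* of a path $t_0t_1\dots t_k$ is $c(t_1)+\dots+c(t_k)$. Call a path *solvent* if each of its prefixes that ends in $A$ has nonnegative gain. Define

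$$B=\{s\in A:\text{ some solvent path leads from }s\text{ to }E\}.$$

Paths with no steps are solvent. Hence $E\subseteq B$, and $\Pi_B$ is a cause.

**Lemma 1.** *The cause $\Pi_B$ minimizes maxcost.*

*Proof.* Let $\rho\in\Pi_B$. Extend $\rho$ by a solvent path to $E$, and call the result $\pi$. Among the prefixes of $\pi$ that end in $A$, let $\sigma$ have least weight.

By this choice, the part of $\pi$ from the last state of $\sigma$ onwards is solvent. So $\sigma$ ends in $B$. Since $\rho$ ends at the first visit to $B$, it is a prefix of $\sigma$. Since the extension of $\rho$ is solvent, $c(\sigma)\ge c(\rho)$.

Every cause contains a prefix of $\pi$ that ends in $A$, so its maxcost is at least $c(\sigma)\ge c(\rho)$. Now take the supremum over $\rho\in\Pi_B$. ∎

**Lemma 2.** *The set $B$ can be computed in polynomial time.*

*Proof.* Fix $s\in A$. For $t\notin F$, let $d_k(t)$ be the largest gain of a solvent path from $s$ to $t$ with at most $k$ steps, or $-\infty$ if there is none. Then $d_{k+1}(t)$ is the maximum of $d_k(t)$ and the numbers $d_k(u)+c(t)$ over all transitions $u\to t$, where negative candidates are discarded if $t\in A$. Compute $d_0,\dots,d_n$.

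If $d_n=d_{n-1}$, the sequence is constant from then on. In that case $s\in B$ exactly when $d_n$ is finite somewhere on $E$.

Otherwise $d_n(t)>d_{n-1}(t)$ for some $t$. A path attaining $d_n(t)$ has $n$ steps, so it contains a cycle. This cycle has positive gain, since otherwise deleting it would leave a shorter solvent path with no smaller gain. Repeat the cycle sufficiently often, continue to $t$, and then follow any fixed path from $t$ to $E$. The result is solvent, so $s\in B$. ∎

**Proof of (a).** It remains to evaluate $\Pi_B$. Delete $F$ and all transitions out of states of $B$. Every remaining state can still reach $B$. The cost is therefore $+\infty$ if a positive cycle is reachable from $s_0$, and is otherwise the weight of a heaviest path from $s_0$ to $B$. Bellman–Ford decides which case holds and computes the value. ∎

**Proof of (c).** If $c\ge0$, every path is solvent. So $B=A$, and Lemma 1 settles maxcost. For expcost, no rule stops earlier than the canonical one, and $W_k$ is nondecreasing. ∎

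## 3. Expected and instantaneous costs

In the next lemma the chain may be any finite rational chain whose terminal set $Z$ is reachable from every state. Write $Pf(s)=\sum_tP(s,t)f(t)$. For every stopping time $\tau\le\zeta$,

$$f\le Pf\text{ at all states visited strictly before }\tau\quad\Longrightarrow\quad f(s)\le\mathbb E_sf(X_\tau).\tag{1}$$

Indeed, $\mathbb E_sf(X_{\min(k,\tau)})$ is nondecreasing in $k$ and tends to $\mathbb E_sf(X_\tau)$. The same holds with both inequalities reversed.

**Lemma 3.** *Let $Z\subseteq D\subseteq S$ and $g:D\to\mathbb Q$. Let $V(s)$ be the infimum of $\mathbb E_s\,g(X_\tau)$ over stopping times $\tau\le\zeta$ with $X_\tau\in D$. Then $V$ can be computed in polynomial time. From every state, it is attained by stopping at the first visit to $\{s\in D:V(s)=g(s)\}$.*

*Proof.* For $Z\subseteq Q\subseteq D$, let $h_Q(s)$ be the expected value of $g$ at the first visit to $Q$, starting from $s$. It is the unique solution of the linear system

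$$h=g\text{ on }Q,\qquad h=Ph\text{ off }Q.$$

Start with $Q=D$. While some $u\in Q\setminus Z$ satisfies $Ph_Q(u)<g(u)$, delete $u$ from $Q$. This requires solving at most $|S|$ linear systems, all with coefficients taken from the input.

Consider one deletion, and put $Q'=Q\setminus\{u\}$. We have $h_Q\ge Ph_Q$ off $Q'$ and $h_Q=g$ on $Q'$. So $h_Q\ge h_{Q'}$ by the reversed form of (1). Consequently

$$h_{Q'}(u)=Ph_{Q'}(u)\le Ph_Q(u)<g(u).$$

Thus the functions $h_Q$ only decrease, and they stay strictly below $g$ at deleted states.

The final function $h=h_Q$ therefore satisfies $h\le g$ on $D$, with equality exactly on $Q$. It also satisfies $h\le Ph$ off $Z$, because no further deletion is possible. By (1), every permitted $\tau$ satisfies

$$h(s)\le\mathbb E_sh(X_\tau)\le\mathbb E_s\,g(X_\tau).$$

Stopping at $Q$ attains $h$, so $h=V$. ∎

**Proof of (b).** Let $\mu(s)=\mathbb E_sG_\zeta$. It is the solution of $\mu=0$ on $Z$ and $\mu=P(c+\mu)$ off $Z$. The Markov property at time $\tau$ gives

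$$\mathbb E\,W_\tau=\mathbb E\,W_\zeta-\mathbb E\,\mu(X_\tau).$$

The first term on the right is the constant $c(s_0)+\mu(s_0)$. Now apply Lemma 3 with $D=A\cup F$ and

- $g=-\mu$ for expcost;
- $g=c$ for instantaneous expcost;
- $g=c\,\mathbf 1_A$ for instantaneous pexpcost.

In each case the optimal rule is state-based.

For instantaneous maxcost we argue as in [1]. A cause of cost at most $\theta$ exists exactly when $B_\theta=\{s\in A:c(s)\le\theta\}$ meets every path from $s_0$ to $E$. In that case $\Pi_{B_\theta}$ is such a cause. Test the at most $n$ values $\theta\in c(A)$ by graph search and take the least that succeeds. ∎

## 4. Partial expected cost

**Proof of (d).** Scale by a common denominator so that the weights lie in $\mathbb N$. The thresholds and the value are scaled back at the end.

At a state with $q(s)=1$ it is optimal to stop, since an alarm is then certain and the weight cannot decrease. So make these states terminal and add them to $E$. This changes neither $q$ nor $A$, and now $q<1$ outside $E$.

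Suppose the chain is at $s$ with accumulated weight $w$. The optimal cost from there is

$$V(s,w)=\inf_\tau\mathbb E_s[w+G_\tau;\text{alarm}],$$

and we want $V(s_0,c(s_0))$. Waiting until $\zeta$ costs

$$\ell(s,w)=q(s)w+b(s),\qquad\text{where } b(s)=\mathbb E_s[G_\zeta;X_\zeta\in E].$$

The vector $b$ is the solution of $b=0$ on $Z$ and $b=P(cq+b)$ off $Z$, with $cq$ the pointwise product. Let $K$ be the least positive integer such that

$$K\ge\frac{b(s)}{1-q(s)}\quad\text{for all }s\in A\setminus E.\tag{2}$$

Since $q$ and $b$ solve linear systems of polynomial size, $K$ has polynomial bit length.

*Reduction to a finite chain.* For $s\in A$ and $w\ge K$ we have $\ell(s,w)\le w$. So replacing every alarm at weight at least $K$ by waiting until $\zeta$ does not increase the cost of a rule. Since weights never decrease, we may restrict to rules that wait until $\zeta$ once the weight reaches $K$.

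These are the stopping rules of the following chain on pairs (state, accumulated weight):

- A pair $(s,w)$ is terminal if $s\in Z$ or $w\ge K$. Its cost is then $\ell(s,w)$.
- Any other pair $(s,w)$ moves to $(t,w+c(t))$ with probability $P(s,t)$. If $s\in A$, one may instead stop at cost $w$.

Only pairs of the form $(s,w)$ or $(s,w+c(s))$ with $0\le w<K$ are needed, so there are at most $2nK$. Lemma 3 computes $V$ on these pairs within the claimed time. It also gives an optimal rule, which stops at a nonterminal pair exactly when $s\in A$ and $V(s,w)=w$.

*Thresholds.* For $s\in A\setminus E$, the equality $V(s,w)=w$ says that

$$w\,\Pr\nolimits_s(\text{no alarm})\le\mathbb E_s[G_\tau;\text{alarm}]\quad\text{for every rule }\tau.$$

If this holds for $w$, it holds for all smaller $w$. So the optimal rule stops at $s$ exactly when $w<T(s)$, for some $T(s)\in\{0,\dots,K\}$ that can be read off from $V$. Put $T=\infty$ on $E$. ∎

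## 5. Hardness

**Proof of (e).** Let $\varphi$ be a 3-CNF formula with $r$ variables and clauses $C_0,\dots,C_{m-1}$, where $m\ge1$. Build a chain with an initial state of weight $0$, followed by $r+m$ layers. Each step moves to a uniformly random state of the next layer.

- Each variable has a layer of two states, one for each of its literals. The literal $\lambda$ has weight $\sum_{j:\lambda\in C_j}10^j$.
- Each clause $C_j$ has a layer of three states, with weights $0$, $10^j$ and $2\cdot10^j$.

There are $L=2^r3^m$ equally likely paths through the layers. Let $Y$ be the weight collected. Its $j$-th decimal digit is the number of chosen literals in $C_j$ plus $0$, $1$ or $2$, and there are no carries. If the chosen assignment satisfies $C_j$, exactly one of the three options makes this digit $3$. Otherwise none does. So for the $m$-digit number $N=33\dots3$, the number of satisfying assignments is

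$$\#\varphi=L\cdot\Pr(Y=N).$$

From the last layer, move to a new state $a$ or to the safe state, with probability $1/2$ each. From $a$, move to the error state or to the safe state, with probability $1/2$ each. Give the error state weight $R\in\mathbb N$, and give $a$ and the safe state weight $0$.

For $p=1/2$ we have $A=\{a,\text{error}\}$, since $q=1/4$ at all earlier states. The only decision is at $a$, where stopping costs $Y$ and waiting costs $(Y+R)/2$. The minimal pexpcost is therefore

$$v(R)=\tfrac12\,\mathbb E\min\Bigl(Y,\frac{Y+R}2\Bigr)=\tfrac14\bigl(\mathbb EY+\mathbb E\min(Y,R)\bigr).$$

For an integer $y$, the expression $2\min(y,N)-\min(y,N-1)-\min(y,N+1)$ equals $1$ if $y=N$ and $0$ otherwise. Hence

$$\#\varphi=4L\,\bigl(2v(N)-v(N-1)-v(N+1)\bigr).$$

Each number $4L\,v(R)$ is an integer between $0$ and $2L\cdot10^m$. Binary search finds it with $O(r+m)$ threshold queries. So an oracle for the threshold problem computes $\#\varphi$ in polynomial time. Finally, $\mathrm{PP}\subseteq\mathrm P^{\#\mathrm P}$. ∎

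This completes the proof of the Theorem.

## 6. The meaning of "pseudo-polynomial" in (d)

The algorithm in [1] solves the linear program of [5], which has a variable for every state and every integer weight up to a saturation point. Formula (2) is that saturation point specialized to this problem. For a fixed transition matrix, $K$ is at most linear in the largest integer weight.

In general, $K$ can be exponential even when all input numbers are small. The following example, which is not needed for the proof, shows that no algorithm can output the optimal value as a binary fraction in time polynomial in the unary input size.

Let $r\ge1$ and $p=1/2$. The state $s_0$ loops with probability $1/2$, and moves to a state $a$ or to the safe state with probability $1/4$ each. The state $a$ moves to $u_1$. For $1\le i\le r$, the state $u_i$ moves to the error state or to $u_{i+1}$ with probability $1/2$ each, where $u_{r+1}$ is the safe state. The states $s_0$ and $u_1$ have weight $1$, and all others have weight $0$.

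Here $q(a)=1-2^{-r}$ and $q(s_0)=q(a)/2$, so $a\in A$ and $s_0\notin A$. From $u_1$ onwards the weight is constant, so waiting is optimal there. The chain reaches $a$ with weight $k\ge1$ with probability $2^{-k-1}$. The minimal pexpcost is thus

$$\sum_{k\ge1}2^{-k-1}\min\bigl(k,(1-2^{-r})(k+1)\bigr)=1-2^{-r}\sum_{j>2^r}2^{-j}(j-2^r)=1-2^{\,1-r-2^r}.$$

The chain has $r+4$ states and only constant-size numbers, but the denominator of this value has more than $2^r$ bits.
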